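\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\Rep{\mathcal{R}}
\def\Meas{\mathfrak{M}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}

\title{Convergence and condensation for populations with non-local mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuum-of-alleles model of population genetics,
$$\partial_t p=\int_X M(x,y)\,p(t,dy)+a(x)\,p-\Big(\int_X(a+k)\,dp\Big)p,\qquad k(y)=\int_XM(x,y)\,dx .$$
When mutation is weak, the underlying linear operator may have no principal eigenfunction, and the stationary distributions then have a singular part on the fittest traits. In this regime the long time behaviour has been understood only for special kernels, such as Kingman's house of cards. We determine it for general continuous kernels, symmetric or not, by means of the generalised principal eigenvalue $\lambda_p$. For every initial distribution, the mean fitness tends to $-\lambda_p$ and all limit points are stationary. In particular, if $a$ has a single maximum point, every solution converges. For data with a continuous density near the maxima, we give a formula for the emerging condensate, together with a necessary and sufficient condition for its validity. When $a$ is analytic near its maxima, the formula gives convergence, identifies the limit in terms of the initial datum, and shows that the condensate has a Gamma profile. Convergence can fail when $a$ is only $C^\infty$.
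\end{abstract}

\tableofcontents

\section{Introduction}

Selection drives a population towards its fittest traits, while mutation spreads it out. This paper asks whether the two forces always reach a balance, and which one. The standard deterministic description is the \emph{continuum-of-alleles model} \cite{Kimura,BurgerBook}:
\begin{equation}\label{main}
\partial_t p=\M p+a\,p-\Big(\int_X(a+k)\,dp\Big)p,\qquad \M p(x):=\int_XM(x,y)\,p(dy).
\end{equation}
The trait space $X$ is the closure of a connected open set $\Omega\subset\R^N$, bounded or not, and $p(t)$ is a probability measure on $X$. The kernel $M(x,y)$ is the rate of mutation from $y$ to $x$, and $k(y):=\int_XM(x,y)\,dx$ is the total mutation rate. The fitness is $a+k$, so $a$ is the growth rate of an unmutated line. Our standing hypotheses are the following.

\medskip
\textbf{(H1)} $M\ge0$ is bounded and uniformly continuous on $X\times X$, $M(x,x)>0$ for all $x$, and $k$ is bounded and continuous.

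\textbf{(H2)} $a\in C(X)$ and, if $X$ is unbounded, $a(x)\to-\infty$ as $|x|\to\infty$.
\medskip

Adding a constant to $a$ does not change \eqref{main}. We therefore assume that $\max a=0$, and we write $Z:=\{a=0\}$. Two classical examples are Kimura's model, where $X=\R^N$, $M=\mu J(x-y)$ and $a=-|x|^2$, and the house of cards, where $M(x,y)$ does not depend on $y$.

As usual, the solution of \eqref{main} with initial distribution $p_0$ is obtained by normalising a linear flow:
\begin{equation}\label{lin}
p(t)=\frac{u(t)}{n(t)},\qquad u(t):=e^{tL}p_0,\quad n(t):=u(t)(X),\quad L:=\M+a .
\end{equation}

The theory is well developed when $L$ has an isolated principal eigenvalue. B\"urger \cite{Burger} proved convergence to a unique equilibrium density under conditions that ensure this; see also \cite{BurgerBook,AGK}. Since $L$ has no smoothing effect, such conditions may fail. This happens in Kimura's model as soon as $N\ge3$ and $\mu$ is small. The stationary distributions then have a singular part on $Z$ and need not be unique \cite{BB,CovilleSing}. One speaks of \emph{condensation}.

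Much less is known about the dynamics in this regime. Kingman \cite{Kingman} proved convergence for the house of cards in discrete time, and Cloez and Gabriel \cite{CG} analysed the continuous time version. These results use the rank one structure of $\M$. Some other special models can be treated by generating functions \cite{GHMR}. For a general class of kernels, Bonnefon, Coville and Legendre \cite{BCL} proved convergence when the stationary measure has a bounded density. They explored the singular case numerically, and their simulations suggest that the limit depends on the initial datum. Finally, Dereich and M\"orters \cite{DM} found that Kingman's condensate emerges with a Gamma profile, and conjectured that this shape is universal. The general theorem of \cite{BDM} supports the conjecture, but takes convergence to a condensed state as a hypothesis.

To our knowledge, three questions have thus remained open for general kernels. Does the solution converge? If several equilibria exist, which one is selected? What is the shape of the condensate? We answer these questions here.

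\subsection{Main results}

Let $L^*\varphi(y):=\int_XM(x,y)\varphi(x)\,dx+a(y)\varphi(y)$. Following \cite{BNV,Coville,BCV}, we define the generalised principal eigenvalue
\begin{equation}\label{lp}
\lambda_p:=\sup\{\lambda\in\R\ |\ \exists\,\varphi\in C(X)\cap L^\infty(X),\ \varphi>0,\ L^*\varphi+\lambda\varphi\le0\}.
\end{equation}
For $\sigma>0$, let $\rho(\sigma)$ be the spectral radius on $L^1(X)$ of $T_\sigma:=(\sigma-a)^{-1}\M$, and set
$$\Rep:=\lim_{\sigma\downarrow0}\rho(\sigma)\in(0,\infty].$$
When $\Rep\ge1$ there is exactly one stationary distribution, and it has a density. When $\Rep<1$, the operator $T:=|a|^{-1}\M$ is bounded on measures and has spectral radius $\Rep$. For a non-zero measure $\nu\ge0$ we then put
$$\Pi[\nu]:=\frac{(I-T)^{-1}\nu}{\|(I-T)^{-1}\nu\|},$$
where $\|\cdot\|$ is the total variation norm. In this case the stationary distributions are the measures $\Pi[\nu]$ with $\nu$ carried by $Z$. These facts are essentially known, and we reprove them in Section \ref{s-stat}.

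Our first theorem needs no further assumption on $M$, $a$ or $p_0$.

\begin{theorem}\label{t1}
Assume (H1)--(H2) and let $p_0$ be a probability measure on $X$. Then
\begin{equation}\label{asstat}
\lim_{t\to\infty}\|Lp(t)+\lambda_p\,p(t)\|=0 .
\end{equation}
In particular, the mean fitness $\int(a+k)\,dp(t)$ tends to $-\lambda_p$. Every sequence $t_j\to\infty$ has a subsequence along which $p(t_j)$ converges weakly to a stationary distribution. Moreover:
\begin{itemize}
\item[(i)] If $\Rep\ge1$, then $p(t)$ converges in total variation to the unique stationary distribution.
\item[(ii)] If $\Rep<1$ and $Z=\{x_*\}$, then $p(t)$ converges weakly to $\Pi[\delta_{x_*}]$. The convergence holds in total variation outside every neighbourhood of $x_*$.
\end{itemize}
\end{theorem}

The case $\Rep>1$ is the classical one. The new content lies in the critical case $\Rep=1$ and the condensation case $\Rep<1$.

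We next describe the solution more precisely when $\Rep<1$. Let
$$V:=\{a\ge-1\},\qquad \ell(t):=\int_Ve^{ta(x)}\,dx,\qquad \gamma_t:=\frac{e^{ta}\chi_V}{\ell(t)}\,dx .$$
The function $\ell$ is integrable on $(0,\infty)$. We say that $p_0$ is \emph{regular} if it has a continuous density, possibly zero, in a neighbourhood of $Z$. For such a datum we define the finite measure
\begin{equation}\label{defh}
h:=p_0+\M(I-T)^{-1}\big(|a|^{-1}p_0\big).
\end{equation}
It has a positive continuous density near $Z$. We write $\hat h$ for a bounded, positive, continuous function on $X$ that agrees with this density near $Z$. The relevant condition is that $\ell$ be subexponential:

\medskip
\textbf{(H3)} $\displaystyle\lim_{t\to\infty}\frac1{\ell(t)}\int_0^t\ell(t-s)\ell(s)\,ds=2\int_0^\infty\ell(s)\,ds.$
\medskip

\noindent It holds as soon as $\ell(t/2)\le C\ell(t)$ for large $t$, and in particular when $\ell$ is regularly varying.

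\begin{theorem}\label{t2}
Assume (H1)--(H2), $\Rep<1$, and let $p_0$ be regular. Then
\begin{equation}\label{profile}
\big\|u(t)-(I-T)^{-1}(e^{ta}h)\big\|=o(\ell(t))\quad\text{as }t\to\infty
\end{equation}
if and only if (H3) holds. In that case $\|p(t)-\Pi[\hat h\gamma_t]\|\to0$.
\end{theorem}

The selection of the limit is thereby reduced to Laplace's method.

\begin{theorem}\label{t3}
Assume (H1)--(H3), $\Rep<1$, and let $p_0$ be regular. Then $p(t)$ converges weakly if and only if $\gamma_t$ does. If $\gamma_t\wto\gamma$, the limit is $p_*=\Pi[\hat h\gamma]$. If in addition $\ell$ is regularly varying with index $-\alpha$, then for every $\xi>0$
\begin{equation}\label{gamma}
\lim_{t\to\infty}p(t)\big(\{|a|\le\xi/t\}\big)=\frac{p_*(Z)}{\Gamma(\alpha)}\int_0^\xi s^{\alpha-1}e^{-s}\,ds .
\end{equation}
\end{theorem}

The last result shows how the outcome depends on the regularity of $a$.

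\begin{theorem}\label{t4}
In (i) and (ii), assume (H1)--(H2), $\Rep<1$ and $Z\subset\Omega$.
\begin{itemize}
\item[(i)] If $a$ is real analytic near $Z$, then every solution with a regular datum converges weakly, and \eqref{gamma} holds for some rational $\alpha$.
\item[(ii)] If $a$ is $C^2$ near $Z=\{x_1,\dots,x_m\}$ and these maxima are non-degenerate, then for every regular datum
$$p(t)\wto\Pi\Big[\sum_{i=1}^m\frac{\hat h(x_i)}{\sqrt{\det(-D^2a(x_i))}}\,\delta_{x_i}\Big],$$
and \eqref{gamma} holds with $\alpha=N/2$. As the regular datum varies, the limits are exactly the stationary distributions that charge every $x_i$.
\item[(iii)] Let $X=\R^N$ with $N\ge4$. There is $a\in C^\infty(\R^N)$ satisfying (H2), with exactly two maximum points, that has the following property. If $J(x-y)$ satisfies (H1) and $M=\mu J(x-y)$ with $\mu>0$ small enough, then no solution with a regular datum converges weakly.
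\end{itemize}
\end{theorem}

Part (ii) proves the dependence on the initial datum suggested by the simulations of \cite{BCL}. Formula \eqref{gamma} establishes the Gamma shape predicted in \cite{DM} for the model \eqref{main} with a general kernel.

\subsection{Remarks on the principal eigenvalue}

Our starting point is an idea of Berestycki, Coville and Vo \cite{BCV,BCV2}. The number $\lambda_p$ can be approached both by supersolutions and by subsolutions, and this two-sided description can replace an eigenfunction that does not exist. In \cite{BCV} it yields a persistence criterion for non-local KPP equations; see \cite{WZ} for recent developments on systems. Here it shows that $e^{\lambda_pt}n(t)$ varies more slowly than any exponential, uniformly over time intervals (Lemma \ref{l-growth}).

Such a bound does not by itself exclude oscillations. To rule them out we extend $u$ to complex times. The normalised time translates of $u$ then converge to entire functions, and the bound forces these to be constant. The resulting Proposition \ref{p-ratio} is a ratio limit theorem in the spirit of Kingman and Orey \cite{KO}. The use of complex time allows $a$ to be unbounded.

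Two other ingredients are borrowed. The flattening of $a$ in Lemma \ref{l-approx} goes back to Coville \cite{Coville}. The splitting of the convolution in Section \ref{s-asym} is the usual one for subexponential densities \cite{CNW,AFK}.

\medskip
Section \ref{s-bio} interprets the results. Sections \ref{s-pre} and \ref{s-stat} collect the spectral facts and describe the stationary distributions. Theorem \ref{t1} is proved in Section \ref{s-long}, and Theorems \ref{t2}--\ref{t4} in Section \ref{s-asym}. Section \ref{s-ext} treats logistic regulation and discrete generations.

\subsection{Notations}
\begin{itemize}
\item $\Meas$ is the Banach space of finite complex Borel measures on $X$. We regard $L^1=L^1(X)$ as a subspace of $\Meas$, and write $\langle\nu,\psi\rangle:=\int\psi\,d\nu$.
\item $\nu_j\wto\nu$ means convergence against bounded continuous functions.
\item $\chi_E$ and $|E|$ are the indicator function and the Lebesgue measure of $E$.
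\item $r:=-\lambda_p$ and $\bar k:=\sup k$. Thus $\|\M\nu\|\le\bar k\|\nu\|$ and $\|\M\nu\|_\infty\le\|M\|_\infty\|\nu\|$.
\item Constants may depend on $M$, $a$ and $p_0$, but never on time.
\end{itemize}

\section{Biological interpretation of the results}\label{s-bio}

This section is not used in the proofs. Measure growth relative to the best trait. A line of trait $x$ then declines at rate $|a(x)|$, and during its lifetime it founds new lines by mutation. The number $\Rep$ is the reproduction number of this chain of lines. If $\Rep>1$, the cloud of mutants grows faster than the best pure line. If $\Rep<1$, it cannot sustain itself, and it has to be fed by a condensate of nearly optimal individuals.

Formula \eqref{profile} describes a typical ancestry in the second case. There is first a short period of mutation, and $h$ counts all the lines founded during it. There is then one very long period without mutation near $Z$, which gives the factor $e^{ta}$. A last short period of mutation gives the factor $(I-T)^{-1}$.

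Two consequences follow. First, the initial state is never forgotten, although mutation connects all traits. Among non-degenerate peaks of equal height, the population can settle in any positive proportions. Second, a steady mean fitness does not show that the population is in equilibrium. In Theorem \ref{t4}(iii) the mean fitness converges, while a fixed fraction of the population keeps moving between two peaks.

\section{Preliminaries}\label{s-pre}

We assume (H1)--(H2) from now on.

\subsection{The operators $T_\sigma$}

\begin{lemma}\label{l-pos}
Let $\nu\ge0$ be a non-zero measure such that $\{\M\nu>0\}\subset\operatorname{supp}\nu$. Then $\M\nu>0$ on $X$.
\end{lemma}

\begin{proof}
Since $M$ is continuous and $M(x,x)>0$, the opposite inclusion also holds. So $\{\M\nu>0\}$ is non-empty, open and closed in the connected set $X$.
\end{proof}

If $1/a\in L^1_{loc}(X)$, which includes the requirement $|Z|=0$, we also allow $\sigma=0$. Then $T_0=T$.

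\begin{lemma}\label{l-T}
For every allowed $\sigma$, the operator $T_\sigma:\Meas\to L^1$ is compact and $\rho(\sigma)>0$. There are $f\in L^1$ and $g\in L^\infty$, positive almost everywhere, such that
$$T_\sigma f=\rho(\sigma)f,\qquad T_\sigma^*g=\rho(\sigma)g,$$
and $f$ spans its eigenspace. The function $\rho$ is continuous and non-increasing, and $\rho(\sigma)\le\bar k/\sigma$. If $1/a\notin L^1_{loc}(X)$, then $\Rep=\infty$.
\end{lemma}

\begin{proof}
If $\|\nu_j\|\le1$, the functions $\M\nu_j$ are bounded and equicontinuous, so a subsequence converges locally uniformly. The factor $(\sigma-a)^{-1}$ is locally integrable, and
$$\int_{|x|>R}|T_\sigma\nu_j|\le\bar k\sup_{|x|>R}|a|^{-1}\to0\quad\text{as }R\to\infty .$$
Hence $T_\sigma$ is compact.

Suppose that $|E|>0$ and that $T_\sigma$ preserves $L^1(E)$. Take $\nu\in L^1$, positive on $E$ and zero elsewhere. The open set $\{\M\nu>0\}$ lies in $E$ up to a null set, hence in $\operatorname{supp}\nu$. By Lemma \ref{l-pos}, $E$ has full measure. So $T_\sigma$ is positive, compact and irreducible on $L^1$. The Perron--Frobenius theorem for such operators \cite[Ch.~V]{Schaefer}, \cite{dP} gives $\rho(\sigma)>0$ and the assertions on $f$ and $g$.

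The bound and the monotonicity of $\rho$ are clear. Continuity follows from
$$\|T_\sigma-T_{\sigma'}\|\le\|M\|_\infty\int_V\big|(\sigma-a)^{-1}-(\sigma'-a)^{-1}\big|\,dx+\bar k\,|\sigma-\sigma'|$$
and the continuity of the spectral radius on compact operators.

Finally, let $1/a\notin L^1_{loc}$. Some point of $Z$ has a bounded neighbourhood $B$ with $\int_B|a|^{-1}=\infty$ and $M\ge c>0$ on $B\times B$. The function $f_\sigma=\chi_B/(\sigma-a)$ satisfies $T_\sigma f_\sigma\ge c\|f_\sigma\|f_\sigma$. Therefore $\rho(\sigma)\ge c\|f_\sigma\|\to\infty$ as $\sigma\downarrow0$.
\end{proof}

Since $T_\sigma$ maps $\Meas$ into $L^1$, it has the same spectral radius on both spaces.

\subsection{The generalised principal eigenvalue}

\begin{lemma}\label{l-approx}
We have $0\le r<\infty$. For every $\eps>0$ there is a bounded continuous function $\varphi>0$ such that
\begin{equation}\label{approx}
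|L^*\varphi-r\varphi|\le\eps\varphi\quad\text{in }X .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_\eps:=\min(a+\eps,0)$, so that $a\le a_\eps\le a+\eps$. This function satisfies (H2) and vanishes on a set of positive measure. By Lemma \ref{l-T} applied to $a_\eps$, there is $\sigma>0$ at which the corresponding spectral radius equals $1$. Let $f,g$ be the associated eigenfunctions and put $\varphi:=g/(\sigma-a_\eps)\in L^\infty$. Then, almost everywhere,
$$\M f=(\sigma-a_\eps)f,\qquad \int_XM(x,y)\varphi(x)\,dx=(\sigma-a_\eps(y))\varphi(y).$$
By (H1) and Scheff\'e's lemma, $y\mapsto M(\cdot,y)$ is continuous into $L^1$. So the integral above is a continuous function of $y$, and it is positive because $M(y,y)>0$. We may therefore take $\varphi$ continuous and positive on $X$. Moreover, $af\in L^1$ and
$$(\sigma-\eps)\varphi\le L^*\varphi\le\sigma\varphi,\qquad Lf\ge(\sigma-\eps)f .$$

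The upper bound on $L^*\varphi$ gives $r\le\sigma$. If $(\lambda,\psi)$ is admissible in \eqref{lp}, then
$$-\lambda\int f\psi\ge\int f\,L^*\psi=\int\psi\,Lf\ge(\sigma-\eps)\int f\psi .$$
Hence $r\ge\sigma-\eps$. Both $r$ and $L^*\varphi/\varphi$ lie in $[\sigma-\eps,\sigma]$, which proves \eqref{approx}. Since $r\ge-\eps$ for every $\eps$, we also get $r\ge0$.
\end{proof}

\subsection{The linear flow}

Multiplication by $a$, with domain $\{\nu:a\nu\in\Meas\}$, generates a strongly continuous semigroup on $\Meas$, and $\M$ is a bounded perturbation. Thus
\begin{equation}\label{duhamel}
u(t)=e^{ta}p_0+\int_0^te^{(t-s)a}\M u(s)\,ds .
\end{equation}
Iterating gives $u=\sum_{j\ge0}v_j$, where
\begin{equation}\label{dyson}
v_0(\zeta)=e^{\zeta a}p_0,\qquad v_j(\zeta)=\zeta\int_0^1e^{(1-\tau)\zeta a}\M v_{j-1}(\tau\zeta)\,d\tau .
\end{equation}
Since $a\le0$, these formulas define holomorphic $\Meas$-valued functions on $\{\operatorname{Re}\zeta>0\}$. With $t=\operatorname{Re}\zeta$, induction on $j$ gives
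\begin{equation}\label{dom}
|v_j(\zeta)|\le\Big(\frac{|\zeta|}t\Big)^jv_j(t)\quad\text{as measures},\qquad \|v_j(t)\|\le\frac{(\bar kt)^j}{j!}.
\end{equation}
So $u$ is holomorphic in the right half-plane. In particular, for $t>0$ the measure $u(t)$ lies in the domain of $L$, and $u'(t)=Lu(t)$.

\section{Existence and uniqueness of stationary distributions}\label{s-stat}

A probability measure $p_*$ is stationary if $ap_*\in\Meas$ and $Lp_*=\sigma p_*$ for some $\sigma\in\R$. The following description is essentially that of \cite{BB,CovilleSing}.

\begin{proposition}\label{p-stat}
Every stationary distribution satisfies $Lp_*=rp_*$ and $\M p_*>0$ on $X$.
\begin{itemize}
\item[(i)] If $\Rep\ge1$, there is exactly one stationary distribution, and it belongs to $L^1$. We have $r>0$ if $\Rep>1$, while $r=0$ and $|Z|=0$ if $\Rep=1$.
\item[(ii)] If $\Rep<1$, then $r=0$ and $|Z|=0$. The map $\nu\mapsto\Pi[\nu]$ is a bijection from the probability measures on $Z$ onto the stationary distributions.
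\end{itemize}
\end{proposition}

\begin{proof}
Testing $Lp_*=\sigma p_*$ against the function in \eqref{approx} gives $|\sigma-r|\le\eps$ for every $\eps$. So $\sigma=r$, that is,
\begin{equation}\label{stat}
(r-a)p_*=\M p_* .
\end{equation}
Lemma \ref{l-pos} then gives $\M p_*>0$.

If $\Rep>1$, Lemma \ref{l-T} provides $\sigma>0$ with $\rho(\sigma)=1$. The normalised eigenfunction $f$ satisfies $Lf=\sigma f$, so $r=\sigma$. Equation \eqref{stat} becomes $p_*=T_rp_*$, and hence $p_*=f$.

If $\Rep\le1$, then $1/a\in L^1_{loc}$ and $\rho(0)=\Rep$. A measure $p_*\ge0$ satisfies $Lp_*=0$ if and only if $\nu:=p_*-Tp_*$ is carried by $Z$. In that case $\nu$ is the restriction of $p_*$ to $Z$, because $Tp_*\in L^1$. Such a measure $p_*\ne0$ exists: take $f$ if $\Rep=1$, and $(I-T)^{-1}\delta_x$ with $x\in Z$ if $\Rep<1$. So $r=0$, and (ii) follows.

If $\Rep=1$, the function $f_*:=Tp_*$ satisfies $f_*=Tf_*+T\nu$. Testing against $g$ gives $\int g\,T\nu=0$. Hence $\nu=0$ and $p_*=f$.
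\end{proof}

\section{Long time behaviour}\label{s-long}

We fix a probability measure $p_0$ and begin with the estimate provided by $\lambda_p$.

\begin{lemma}\label{l-growth}
For every $\eps\in(0,1]$ there is $C_\eps$ such that
$$n(t)\le C_\eps\,e^{r(t-s)+\eps|t-s|}\,n(s)\qquad\text{for all }s,t\ge0 .$$
\end{lemma}

\begin{proof}
Take $\varphi$ as in \eqref{approx} and set $\Phi(t):=\langle u(t),\varphi\rangle$. Then $|\Phi'-r\Phi|\le\eps\Phi$, so $\Phi$ satisfies the required inequality with constant $1$. It remains to compare $\Phi$ and $n$.

Clearly $\Phi\le\|\varphi\|_\infty n$. By (H2), $a+k+2\le0$ outside a compact set, so $a+k+2\le C\varphi$ on $X$. Hence $n'=\langle u,a+k\rangle\le-2n+C\Phi$. Since $r\ge0$,
$$(n/\Phi)'\le(-2-r+\eps)\,n/\Phi+C\le-n/\Phi+C .$$
Thus $n/\Phi$ is bounded.
\end{proof}

The main step is the following ratio limit property.

\begin{proposition}\label{p-ratio}
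For every $A>0$,
$$\lim_{t\to\infty}\ \sup_{\zeta\in\mathbb C,\ |\zeta|\le A}\frac{\|e^{-r\zeta}u(t+\zeta)-u(t)\|}{n(t)}=0 .$$
\end{proposition}

Its proof rests on a bound in the imaginary direction.

\begin{lemma}\label{l-complex}
There is $C_0$ such that $\|u(t+i\tau)\|\le n(t)\,e^{C_0\tau^2/t}$ for all $t\ge1$ and $|\tau|\le t$.
\end{lemma}

We first use the lemma, and prove it afterwards.

\begin{proof}[Proof of Proposition \ref{p-ratio}]
Suppose that the conclusion fails. Then there are $t_j\to\infty$, points $|\zeta_j|\le A$, Borel functions $|\psi_j|\le1$ and $c>0$ such that the holomorphic functions
$$G_j(\zeta):=e^{-r\zeta}\,\frac{\langle u(t_j+\zeta),\psi_j\rangle}{n(t_j)}$$
satisfy $|G_j(\zeta_j)-G_j(0)|\ge c$. Let $\zeta=s+i\tau$ range over a compact set. For $j$ large, Lemmas \ref{l-growth} and \ref{l-complex} give
$$|G_j(s+i\tau)|\le e^{-rs}\,\frac{n(t_j+s)}{n(t_j)}\,e^{C_0\tau^2/(t_j+s)}\le C_\eps\,e^{\eps|s|}\,e^{C_0\tau^2/(t_j+s)} .$$
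By Montel's theorem, a subsequence converges locally uniformly to an entire function $G$. This function is not constant, and
$$B(s):=\sup_{\tau\in\R}|G(s+i\tau)|\le C_\eps\,e^{\eps|s|}\qquad\text{for all }s\in\R,\ \eps\in(0,1].$$
By the three lines theorem, $\log B$ is convex on $\R$. A convex function with $\limsup_{|s|\to\infty}\log B(s)/|s|\le0$ is constant. So $G$ is bounded, which contradicts Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-complex}]
The numbers $\omega_j:=\|v_j(t)\|/n(t)$ are non-negative and sum to $1$. Lemma \ref{l-growth} gives $1=n(0)\le C_1e^tn(t)$. Together with \eqref{dom}, this shows that for $t\ge1$
$$\sum_j2^j\omega_j\le C_1e^{(2\bar k+1)t}\le e^{C_0t}$$
with a suitable $C_0>0$. Write $|t+i\tau|/t=2^\theta$. Then $0\le\theta\le1$ and
$$\theta=\frac{\log(1+\tau^2/t^2)}{2\log2}\le\frac{\tau^2}{t^2}.$$
By \eqref{dom} and Jensen's inequality,
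$$\frac{\|u(t+i\tau)\|}{n(t)}\le\sum_j2^{j\theta}\omega_j\le\Big(\sum_j2^j\omega_j\Big)^\theta\le e^{C_0\tau^2/t}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{p-ratio} and Cauchy's estimate for the derivative at $\zeta=0$, we have $\|u'(t)-ru(t)\|=o(n(t))$. This is \eqref{asstat}. Testing against $1$ gives the limit of the mean fitness.

We rewrite \eqref{asstat} as
\begin{equation}\label{almost}
\|(r-a)p(t)-\M p(t)\|\to0 .
\end{equation}
It follows that $\int|a|\,dp(t)\le\bar k+o(1)$. By (H2), every sequence $p(t_j)$ with $t_j\to\infty$ is tight. After extraction, $p(t_j)\wto p_*$, a probability measure.

Then $\M p(t_j)\to\M p_*$ pointwise, and $\|\M p(t_j)\|=\langle p(t_j),k\rangle\to\|\M p_*\|$. By Scheff\'e's lemma, the convergence holds in $L^1$. Testing \eqref{almost} against continuous functions of compact support gives \eqref{stat}, so $p_*$ is stationary. We also obtain $\|(r-a)(p(t_j)-p_*)\|\to0$. Hence $p(t_j)\to p_*$ in total variation on $\{r-a\ge\eta\}$, for every $\eta>0$. As all these measures have mass $1$,
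$$\limsup_{j\to\infty}\|p(t_j)-p_*\|\le2\,p_*(\{r-a<\eta\}).$$
If $\Rep\ge1$, the right-hand side tends to $0$ with $\eta$, by Proposition \ref{p-stat}(i).

In both cases (i) and (ii) the stationary distribution is unique, so the convergence holds along all $t\to\infty$.
\end{proof}

\section{Some asymptotics}\label{s-asym}

In this section $\Rep<1$ and $p_0$ is regular. Thus $r=0$, $|Z|=0$ and $\int_0^\infty\ell=\int_V|a|^{-1}<\infty$. We start with some properties of $\ell$.

\begin{lemma}\label{l-ell}
\begin{itemize}
\item[(i)] For every $\eta>0$, we have $e^{\eta t}\ell(t)\to\infty$ and $\gamma_t(\{a\le-\eta\})\to0$ as $t\to\infty$. For every $A>0$, $\ell(t-s)/\ell(t)\to1$ uniformly in $s\in[0,A]$.
\item[(ii)] (H3) holds if and only if
$$D(A):=\limsup_{t\to\infty}\frac1{\ell(t)}\int_A^{t-A}\ell(t-s)\ell(s)\,ds$$
tends to $0$ as $A\to\infty$. This is the case if $\ell(t/2)\le C\ell(t)$ for large $t$.
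\end{itemize}
\end{lemma}

\begin{proof}
For $\eta\le1$ we have $\ell(t)\ge|\{a>-\eta/2\}|\,e^{-\eta t/2}$. This gives the first two limits. The third follows from $\ell(t-s)/\ell(t)=\int e^{-sa}\,d\gamma_t$.

Let $Q(t)$ be the quotient in (H3). By (i), for every $A$,
$$\liminf_{t\to\infty}Q\ge2\int_0^A\ell,\qquad \limsup_{t\to\infty}Q=2\int_0^A\ell+D(A).$$
Letting $A\to\infty$ gives the equivalence. Finally, $\ell$ is decreasing, so the integral in $D(A)$ is at most $2\ell(t/2)\int_A^\infty\ell$.
\end{proof}

Put $K(t):=e^{ta}\M$, so that $\int_0^\infty K(t)\,dt=T$. Splitting $X$ into $V$ and its complement, and using Lemma \ref{l-ell}(i), we find
\begin{align}
&\|K(t)\|\le\|M\|_\infty\ell(t)+\bar ke^{-t}\le C\ell(t),\label{K1}\\
&\sup_{0\le s\le A}\|K(t-s)-K(t)\|\le\|M\|_\infty\big(\ell(t-A)-\ell(t)\big)+\bar ke^{A-t}=o(\ell(t)).\label{K2}
\end{align}

Since $p_0$ is regular, $|a|^{-1}p_0$ is a finite measure. By \eqref{dyson} and Tonelli's theorem, $\int_0^\infty v_j\,dt=T^j(|a|^{-1}p_0)$. Therefore $n$ is integrable and
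$$U:=\int_0^\infty u(t)\,dt=(I-T)^{-1}(|a|^{-1}p_0),\qquad h=p_0+\M U=|a|U .$$
Lemma \ref{l-pos} gives $\M U>0$ on $X$. So $h$ has a positive continuous density near $Z$, as claimed in the introduction. Outside any neighbourhood of $Z$ we have $a\le-\eta$ for some $\eta>0$. Hence, by Lemma \ref{l-ell}(i),
\begin{equation}\label{eh}
\|e^{ta}h-\ell(t)\,\hat h\gamma_t\|=o(\ell(t)),\qquad C^{-1}\ell(t)\le\|e^{ta}h\|\le C\ell(t).
\end{equation}

\subsection{The profile of the solution}

\begin{proof}[Proof of Theorem \ref{t2}]
For $t>2A$, we cut the integral in \eqref{duhamel} at $A$ and $t-A$. This gives
\begin{equation}\label{split}
(I-T)u(t)-e^{ta}h=I_A(t)+E_A(t),\qquad I_A(t):=\int_A^{t-A}K(t-s)u(s)\,ds,
\end{equation}
where
\begin{align*}
E_A(t):={}&\int_0^A[K(t-s)-K(t)]u(s)\,ds+\int_0^AK(s)[u(t-s)-u(t)]\,ds\\
&-K(t)\int_A^\infty u(s)\,ds-\int_A^\infty K(s)u(t)\,ds .
\end{align*}
The first term is $o(\ell(t))$ by \eqref{K2}. The second is $o(n(t))$ by Proposition \ref{p-ratio}. Bounding the last two by \eqref{K1}, we get
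\begin{equation}\label{err}
\limsup_{t\to\infty}\frac{\|E_A(t)\|}{\ell(t)+n(t)}\le e(A):=C\int_A^\infty(n+\ell),
\end{equation}
and $e(A)\to0$ as $A\to\infty$.

\emph{Sufficiency.} Assume (H3) and let $q(t):=\sup_{s\le t}n(s)/\ell(s)$. By \eqref{K1},
$$\|I_A(t)\|\le Cq(t)\int_A^{t-A}\ell(t-s)\ell(s)\,ds .$$
Apply the bounded operator $(I-T)^{-1}$ to \eqref{split}, and fix $A$ so that $D(A)$ and $e(A)$ are small enough. Using \eqref{eh} and $n(t)\le q(t)\ell(t)$, we find $t_0$ such that
$$\frac{n(t)}{\ell(t)}\le C+\frac12\,q(t)\qquad\text{for }t\ge t_0 .$$
Hence $q(t)\le\max\{q(t_0),\,C+q(t)/2\}$, and $q$ is bounded. Returning to \eqref{split} with arbitrary $A$, we obtain
$$\limsup_{t\to\infty}\frac{\|(I-T)u(t)-e^{ta}h\|}{\ell(t)}\le C\big(D(A)+e(A)\big),$$
with $C$ independent of $A$. Letting $A\to\infty$ proves \eqref{profile}. Since $\|(I-T)^{-1}(e^{ta}h)\|\ge\|e^{ta}h\|$, it follows from \eqref{eh} that $\|p(t)-\Pi[\hat h\gamma_t]\|\to0$.

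\emph{Necessity.} Assume \eqref{profile}. By \eqref{eh}, $C^{-1}\ell\le n\le C\ell$ for large times. So \eqref{split} and \eqref{err} give
$$\limsup_{t\to\infty}\|I_A(t)\|/\ell(t)\le Ce(A).$$
We claim that $\M p(s)\ge c>0$ on $V$ for large $s$. Otherwise, Theorem \ref{t1} and the equicontinuity of the functions $\M p(s)$ would give a stationary $p_*$ such that $\M p_*$ vanishes somewhere in $V$. This contradicts Proposition \ref{p-stat}.

Thus $\M u(s)\ge c'\ell(s)$ on $V$ for large $s$. For large $A$, it follows that
$$\|I_A(t)\|\ge c'\int_A^{t-A}\ell(t-s)\ell(s)\,ds .$$
Hence $D(A)\le Ce(A)\to0$, which is (H3).
\end{proof}

\subsection{Selection of the limit and shape of the condensate}

\begin{proof}[Proof of Theorem \ref{t3}]
We use the identity $(I-T)^{-1}=I+(I-T)^{-1}T$. By Theorem \ref{t2},
\begin{equation}\label{dec}
\|p(t)-c_t(\hat h\gamma_t+f_t)\|\to0,\qquad f_t:=(I-T)^{-1}T(\hat h\gamma_t)\in L^1,
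\end{equation}
where $c_t$ is the normalising constant.

The measures $\gamma_t$ live on the compact set $V$, and their limit points are carried by $Z$. Suppose that $\gamma_{t_j}\wto\gamma$ with $t_j\to\infty$. Then $\M(\hat h\gamma_{t_j})\to\M(\hat h\gamma)$ pointwise. Since $T$ is compact, $f_{t_j}$ converges in $L^1$ to $f:=(I-T)^{-1}T(\hat h\gamma)$. So $c_{t_j}$ converges to some $c>0$, and
$$p(t_j)\wto c(\hat h\gamma+f)=\Pi[\hat h\gamma].$$
As $\hat h>0$, Proposition \ref{p-stat}(ii) shows that different limit points $\gamma$ give different limits. This proves the first two assertions.

Now let $\gamma_t\wto\gamma$ and let $\ell$ be regularly varying with index $-\alpha$. Fix $\theta>0$. Since $f_t\to f$ in $L^1$ and $|Z|=0$, we have $\int e^{\theta ta}f_t\,dx\to0$. So \eqref{dec} gives
$$\int e^{-\theta t|a|}\,dp(t)=c_t\,\frac{\ell((1+\theta)t)}{\ell(t)}\,\langle\gamma_{(1+\theta)t},\hat h\rangle+o(1)\ \longrightarrow\ \frac{c\,\langle\gamma,\hat h\rangle}{(1+\theta)^\alpha}.$$
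Here $c\langle\gamma,\hat h\rangle=p_*(Z)$, and $\alpha\ge1$ because $\ell$ is integrable. The limit is the Laplace transform of $p_*(Z)\,s^{\alpha-1}e^{-s}\,ds/\Gamma(\alpha)$. The continuity theorem \cite[XIII.1]{Feller} gives \eqref{gamma}.
\end{proof}

We now prove the three parts of Theorem \ref{t4}.

\subsection{The case of an analytic fitness}

We use a classical consequence of the resolution of singularities \cite[Ch.~7]{AGV}. Let $a\le0$ be analytic near the compact set $Z=\{a=0\}$, with $|Z|=0$. For every smooth $\psi$ supported close enough to $Z$, there is an asymptotic expansion
$$\int e^{ta}\psi\,dx\sim\sum_{\alpha}\sum_{j=0}^{N-1}c_{\alpha,j}(\psi)\,t^{-\alpha}(\log t)^j\qquad(t\to\infty).$$
The exponents $\alpha$ run over finitely many arithmetic progressions of positive rationals, which do not depend on $\psi$. The statement is local in \cite{AGV}, and a partition of unity gives this form.

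Take $\psi=1$ near $Z$. The integral then differs from $\ell(t)$ by an exponentially small term. Since $a$ has an interior maximum, $\ell(t)\ge ct^{-N/2}$ for large $t$. So the expansion has a non-zero leading term, and $\ell(t)\sim c\,t^{-\alpha}(\log t)^j$ for some $c>0$, $\alpha$ and $j$. In particular $\ell$ is regularly varying, and (H3) holds.

For a general $\psi$ the integral is $O(\ell(t))$, so its expansion contains no larger term. Hence $\langle\gamma_t,\psi\rangle$ converges. Since $\gamma_t$ concentrates on $Z$, it converges weakly. Theorem \ref{t3} now gives part (i).

\subsection{The case of non-degenerate maxima}

By Laplace's method, $\ell(t)\sim ct^{-N/2}$, and $\gamma_t$ converges to a multiple of $\sum_i\det(-D^2a(x_i))^{-1/2}\delta_{x_i}$. Theorem \ref{t3} gives the formula for the limit, and \eqref{gamma}. The limit charges every $x_i$, because $\hat h>0$.

For the converse, we may drop the normalisation of $p_0$, since $h$ depends linearly on $p_0$ and $\Pi$ is invariant under scaling. Let $\psi\ge0$ be continuous with compact support and $\psi(0)=1$. Consider the datum $\psi((x-x_i)/\eps)\,dx$. As $1/a\in L^1_{loc}$, we have
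$$\|\M U\|_\infty\le C\,\big\||a|^{-1}p_0\big\|\to0\quad\text{as }\eps\to0 .$$
So the vector $(\hat h(x_1),\dots,\hat h(x_m))$ tends to the $i$-th basis vector of $\R^m$. Let $H_\eps$ be the matrix with these $m$ vectors as columns, so that $H_\eps\to I$. If $b\in\R^m$ has positive entries, then so does $H_\eps^{-1}b$ for small $\eps$. The corresponding combination of the $m$ data is regular and gives $\hat h(x_i)=b_i$ for all $i$. This proves part (ii).

\subsection{A smooth fitness without convergence}

For small $s>0$ put
$$\Psi_\pm(s):=s\big(2\pm\sin\log\log(1/s)\big).$$
These functions are increasing near $0$, and $s\le\Psi_\pm(s)\le3s$. Consequently
$$\Psi_\pm^{-1}(\tau)\sim\frac{\tau}{2\pm\sin\log\log(1/\tau)}\qquad\text{as }\tau\downarrow0 .$$
Set $g_\pm(s):=\exp(-1/\Psi_\pm(|s|))$ and $g_\pm(0):=0$. Each derivative of $1/\Psi_\pm$ is bounded by a power of $1/s$, so $g_\pm$ is $C^\infty$ near $0$.

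Choose two points $x_\pm$ and a function $a\in C^\infty(\R^N)$ that is negative elsewhere, equals $-|x|^2$ for large $|x|$, and satisfies
$$a\big(x_\pm+(x',s)\big)=-|x'|^2-g_\pm(s)\qquad\text{for small }(x',s)\in\R^{N-1}\times\R .$$
Since $N-1\ge3$, we have $1/a\in L^1_{loc}$. For $M=\mu J(x-y)$, the number $\Rep$ is therefore finite and proportional to $\mu$. It is less than $1$ for small $\mu$.

Fix $\eta\in(0,1)$. We have $tg_\pm(s)\le t^{-\eta}$ where $\Psi_\pm(|s|)\le1/((1+\eta)\log t)$, and $tg_\pm(s)\ge t^\eta$ where $\Psi_\pm(|s|)\ge1/((1-\eta)\log t)$. Letting $t\to\infty$ and then $\eta\to0$, we find that a small neighbourhood of $x_\pm$ contributes to $\ell(t)$ the amount
$$\ell_\pm(t)\sim\Big(\frac\pi t\Big)^{(N-1)/2}\frac{2}{\log t\,\big(2\pm\sin\log\log\log t\big)} .$$
The rest of $V$ contributes an exponentially small term. Thus $\ell(t/2)\le C\ell(t)$ for large $t$, and (H3) holds. The mass of $\gamma_t$ near $x_+$ is
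$$\tfrac14\big(2-\sin\log\log\log t\big)+o(1),$$
which has no limit. By Theorem \ref{t3}, $p(t)$ does not converge. This completes the proof of Theorem \ref{t4}.

\section{Extension to logistic regulation and discrete generations}\label{s-ext}

We first consider the density dependent model of \cite{BCL}, in which all traits suffer the same competition:
\begin{equation}\label{logistic}
\partial_tw=\M w+aw-\langle w,\kappa\rangle w .
\end{equation}
Here $\kappa$ is continuous and lies between two positive constants. We no longer normalise $\max a$. Adding a constant to $a$ subtracts it from $\lambda_p$, so \eqref{asstat} remains true.

\begin{theorem}\label{t5}
Let $w(0)\ge0$ be a non-zero finite measure, and let $p$ solve \eqref{main} with $p_0=w(0)/\|w(0)\|$. If $\lambda_p\ge0$, then $\|w(t)\|\to0$. If $\lambda_p<0$, then
$$\Big\|w(t)-\frac{|\lambda_p|}{\langle p(t),\kappa\rangle}\,p(t)\Big\|\to0 .$$
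\end{theorem}

\begin{proof}
The solution of \eqref{logistic} is
$$w(t)=\frac{e^{tL}w(0)}{1+\int_0^t\langle e^{sL}w(0),\kappa\rangle\,ds}.$$
So $w=y\,p/\langle p,\kappa\rangle$, where $y:=\langle w,\kappa\rangle>0$. By \eqref{asstat},
$$\frac{y'}y=\frac{\langle Lp,\kappa\rangle}{\langle p,\kappa\rangle}-y=-\lambda_p+o(1)-y .$$
Comparison with logistic differential equations gives $y(t)\to\max(-\lambda_p,0)$.
\end{proof}

The sign of $\lambda_p$ thus decides persistence, as in \cite{BCV}, and Theorems \ref{t1}--\ref{t4} describe the surviving population.

We turn to Kingman's model with a general kernel. Let $X$ be compact and let $W\in C(X)$ be positive. Define
$$P:=W+\M,\qquad p_m:=\frac{P^mp_0}{\|P^mp_0\|},\qquad a:=W-\max W .$$

\begin{theorem}\label{t6}
For every probability measure $p_0$, the conclusions of Theorem \ref{t1} hold for the sequence $(p_m)$.
\end{theorem}

\begin{proof}
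The proof of Theorem \ref{t1} uses the evolution only through \eqref{asstat}. It is therefore enough to show that $\|Pp_m-\Lambda p_m\|\to0$, where $\Lambda:=r+\max W$. We use the binomial argument of \cite{KO}.

Let $d:=\frac12\min W$. The operator $P-d$ is positive, and we set $q_j:=(\Lambda-d)^{-j}(P-d)^jp_0$. The function in \eqref{approx} is now bounded below by a positive constant. Testing against it shows that $\|q_j\|=e^{o(j)}$. With $\theta:=1-d/\Lambda\in(0,1)$, we have
$$w_m:=\Lambda^{-m}P^mp_0=\sum_jb_{m,j}\,q_j,\qquad b_{m,j}:=\binom mj\theta^j(1-\theta)^{m-j}.$$
In particular $\|w_m\|=e^{o(m)}$.

Fix a small $\eta>0$. The indices with $|j/m-\theta|>\eta$ have total weight at most $Ce^{-cm}$, both for $b_{m,\cdot}$ and for $b_{m+1,\cdot}$. They therefore contribute $o(\|w_m\|)$ to $w_m$ and to $w_{m+1}$. For the other indices,
$$\frac{b_{m+1,j}}{b_{m,j}}=\frac{(1-\theta)(m+1)}{m+1-j}=1+O(\eta+1/m).$$
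Since $q_j\ge0$, it follows that $\limsup\|w_{m+1}-w_m\|/\|w_m\|\le C'\eta$, with $C'$ independent of $\eta$. We conclude by letting $\eta\to0$.
\end{proof}

\section{Conclusion}

The generalised principal eigenvalue governs the long time behaviour of \eqref{main} even when no eigenfunction exists. Every solution approaches the set of equilibria, and it converges whenever the equilibrium is unique. In the condensation regime, the formula
$$u(t)\approx(I-T)^{-1}(e^{ta}h)$$
separates three effects. The initial datum acts through $h$, the geometry of the fitness peaks through $e^{ta}$, and the surrounding cloud of mutants through $(I-T)^{-1}$.

Several questions are not settled here. When $Z$ has more than one point, we do not identify the selected equilibria if (H3) fails or if the datum is not regular. We give no rate of convergence in the critical case $\Rep=1$. Finally, a competition kernel that depends on both traits destroys the linear structure \eqref{lin}, and its study will need other ideas.

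\end{document}
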